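\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\ee{\varepsilon}
\def\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the robust $3k-4$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shao and Xu's robust version of Freiman's $3k-4$ theorem. It rests on one induction with the Dyson transform and uses no outside result, not even Kneser's theorem. It also raises the admissible doubling constant from $\tfrac{3+\sqrt5}{2}$ to the optimal value $3$, with no loss in the error terms.
\end{abstract}

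\maketitle

\section{Introduction}

Let $A,B\subset\Z$ have $k$ elements each, and write $A+B=\{a+b\colon a\in A,\ b\in B\}$. Freiman's $3k-4$ theorem, in its form for two sets, says that if $|A+B|\le 3k-4$ then $A$ and $B$ lie in arithmetic progressions of equal common difference, each with at most $|A+B|-k+1$ terms. In the robust form of the problem one only controls the restricted sumset
\[ A+_\Gamma B=\{a+b\colon (a,b)\in\Gamma\}, \]
where $\Gamma\subset A\times B$ omits a small proportion of the pairs. We prove the following.

\begin{theorem}\label{main}
Let $\ee>0$, let $A,B\subset\Z$ satisfy $|A|=|B|=n\ge 2\ee^{-1/2}$, and let $\Gamma\subset A\times B$ satisfy $|\Gamma|\ge(1-\ee)n^2$. Suppose that
\[ |A+_\Gamma B|<(3-10\ee^{1/2})n. \]
Then there are arithmetic progressions $P,Q$ of equal common difference such that
\[ |P|,|Q|\le |A+_\Gamma B|-(1-5\ee^{1/2})n \quad\text{and}\quad |A\cap P|,|B\cap Q|\ge(1-\ee^{1/2})n. \]
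\end{theorem}

Shao and Xu~\cite[Theorem 1.1]{SX}, extending Lev's work~\cite{Lev3} on the case $A=B$, reached this conclusion under the stronger hypothesis $|A+_\Gamma B|<(\tfrac{3+\sqrt5}{2}-11\ee^{1/2})n$. They expected the constant $3$, and obtained it for $B=-A$~\cite[Theorem 1.2]{SX}. Theorem~\ref{main} contains both results. No constant larger than $3$ is possible, as one sees by taking $A=B$ to be the union of two distant intervals of equal length.

The proof in~\cite{SX} reduces modulo the diameter and then has three parts: a four-step argument on popular differences, which produces the golden ratio; Kneser's theorem; and a count of sums over three kinds of residues, defined through the stabilizer. Campos, Coulson, Serra and W\"otzel~\cite{CCSW} follow the same outline for sets of unequal sizes, with constant $5/2$ when the sizes agree. Shao~\cite{Shao} reached the constant $3$ by combining the arithmetic removal lemma with the classical $3k-4$ theorem, but that route does not give error terms of order $\ee^{1/2}$.

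We keep the reduction modulo the diameter, which is due to Lev and Smeliansky~\cite{LS}. The first two parts are then replaced by a single statement, Proposition~\ref{group}, proved by induction on the size of one set. It supplies a subgroup adapted to two points of our choosing, and this freedom cuts the third part down to a count in one coset.

Section~\ref{sec:tech} reduces Theorem~\ref{main} to a normalized statement, Proposition~\ref{tech}. Section~\ref{sec:group} contains the induction, and Section~\ref{sec:proof} uses it to prove Proposition~\ref{tech}.

\section{A technical form of the main theorem}\label{sec:tech}

Call a pair in $(A\times B)\setminus\Gamma$ \emph{missing}. As in~\cite{SX}, we first discard the elements that occur in many missing pairs, which leads to the following statement.

\begin{proposition}\label{tech}
Let $s,m\ge2$ be real numbers and let $\ell$ be a positive integer. Let $A,B\subset\{0,1,\dots,\ell\}$ satisfy $0,\ell\in A$, $0\in B$ and $|A|,|B|\ge m$. Let $\Gamma\subset A\times B$ have at most $s^2$ missing pairs, with at most $s$ for each $a\in A$ and at most $s$ for each $b\in B$. If $|A+_\Gamma B|<3m-7s$, then $A\cup B\subset d\Z$ for some positive divisor $d$ of $\ell$ with
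\[ \ell/d\le |A+_\Gamma B|-m+3s. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} assuming Proposition~\ref{tech}]
Put $s=\ee^{1/2}n\ge2$ and $m=n-s$. The hypothesis reads $|A+_\Gamma B|<3m-7s$, so in particular $m>2$. There are at most $s^2$ missing pairs. Delete from $A$ and from $B$ the elements that occur in more than $s$ of them; each set loses at most $s$ elements. Translate the remaining sets $A',B'$ so that both have minimum $0$. By symmetry we may assume that $\ell:=\max A'\ge\max B'$.

Proposition~\ref{tech}, applied to $A',B'$ and the surviving pairs of $\Gamma$, places both sets in a progression $\{0,d,\dots,\ell\}$ with
\[ \ell/d+1\le |A+_\Gamma B|-n+4s+1\le |A+_\Gamma B|-n+5s \]
terms. Undoing the two translations gives $P$ and $Q$.
\end{proof}

\section{A robust result in finite abelian groups}\label{sec:group}

Let $G$ be a finite abelian group. For $X,Y\subset G$ and $g\in G$, write $r_{X+Y}(g)=|X\cap(g-Y)|$ for the number of representations of $g$ in $X+Y$. Clearly
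\begin{equation}\label{eq:pigeon}
r_{X+Y}(g)\ge|X|+|Y|-|G|.
\end{equation}
We work with three sets at once, as in the treatments of Kemperman's and Kneser's theorems in~\cite{BDM,GL}.

\begin{definition}
A \emph{triangle} of $(A,B,C)$ is a triple $(a,b,c)\in A\times B\times C$ with $a+b+c=0$. The \emph{degree} of $a\in A$ is the number $r_{B+C}(-a)$ of triangles with first coordinate $a$. Degrees in $B$ and in $C$ are defined in the same way, using the second and third coordinates.
\end{definition}

\begin{proposition}\label{group}
Let $s>0$ and $\delta>2s$. Let $A,B,C\subset G$ with $A\ne\emptyset$, and let $N$ be the number of triangles. Suppose that all degrees are at most $s$ and that
\begin{equation}\label{eq:dense}
|A|+|B|+|C|\ge|G|+\delta+N/s.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] For every $a\in A$ and $c\in C$ there is a subgroup $H$ of $G$ with
\[ |(A-a)\cap(C-c)\cap H|\ge\delta+|(B+H)\setminus B|. \]
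\item[(ii)] We have $r_{B+C}(g)\ge\delta$ for every $g\in B+C$. In particular $N=0$.
\end{enumerate}
\end{proposition}

If $N=0$ is assumed, then (i) is a variant of Mann's theorem~\cite{Mann}, and (ii) is the Kemperman--Scherk inequality (see~\cite{LevSurvey}). The conclusion $N=0$ is close to Grynkiewicz's theorem on popular sums~\cite{Gr}, recently sharpened by Grynkiewicz and Wang~\cite{GW}. Their much longer proofs also induct with the Dyson transform, and also use that an exceptional element must have large degree, which they derive from Kneser's theorem. Here that fact comes from the induction hypothesis. The observation that the transform does not increase representation counts goes back to Pollard~\cite{Pollard}.

\begin{proof}
We first check that (i) implies (ii). Given $b\in B$ and $c\in C$, take $H$ from (i) with any $a\in A$. At most $|(B+H)\setminus B|$ elements $h\in(C-c)\cap H$ have $b-h\notin B$, and each of the others gives a representation $b+c=(b-h)+(c+h)$. So $r_{B+C}(b+c)\ge\delta$. The first coordinate of a triangle would therefore have degree at least $\delta>s$, and hence $N=0$.

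We prove (i) by induction on $|A|$. Fix $a\in A$ and $c\in C$. The first case below needs no induction hypothesis and covers $|A|=1$.

\subsection*{Case 1: $C+(A-a)\subset C$}
Let $H$ be the subgroup generated by $A-a$. Then $C+H=C$, so every element of $a+C$ has $|A|$ representations in $A+C$. By~\eqref{eq:dense} and~\eqref{eq:pigeon},
\[ |A|\ge\delta-r_{B+C}(-a)\ge\delta-s>s. \]
Since degrees in $B$ are at most $s$, the set $B$ is disjoint from $-(a+C)$, and then so is $B+H$. Thus
\[ |(B+H)\setminus B|\le|G|-|C|-|B|\le|A|-\delta. \]
This is (i), because $A-a\subset H\subset C-c$.

\subsection*{Case 2: $c'+(A-a)\not\subset C$ for some $c'\in C$}
Choose such a $c'$, taking $c'=c$ if possible. Put $e=c'-a$ and form the Dyson transform
\[ A_1=A\cap(C-e),\qquad C_1=C\cup(A+e). \]
Then $a\in A_1\subsetneq A$ and $|A_1|+|C_1|=|A|+|C|$. Either $c'=c$ or $A-a\subset C-c$, and in both cases
\begin{equation}\label{eq:inside}
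A_1-a\subset(A-a)\cap(C-c).
\end{equation}

Map each triangle $(x,y,z)$ of $(A_1,B,C_1)$ to a triangle of $(A,B,C)$ by
\[ (x,y,z)\mapsto\begin{cases}(x,y,z)&\text{if }z\in C,\\ (z-e,\,y,\,x+e)&\text{if }z\notin C.\end{cases} \]
This map is injective, since the first coordinate of the image lies in $A_1$ exactly when $z\in C$. So $(A_1,B,C_1)$ has at most $N$ triangles and satisfies~\eqref{eq:dense}. The map also shows that its degrees in $B$ and in $C_1$ are at most $s$. The degree of $x\in A_1$ is at most the sum of the old degrees of $x\in A$ and $x+e\in C$, so
\begin{equation}\label{eq:2s}
r_{B+C_1}(-x)\le2s\qquad(x\in A_1).
\end{equation}

We claim that the degrees in $A_1$ are in fact zero. Let $A_2$ consist of the elements of $A_1$ of degree at most $s$. Deleting any other element destroys more than $s$ triangles, so $(A_2,B,C_1)$ still satisfies~\eqref{eq:dense}, and all its degrees are at most $s$. By~\eqref{eq:dense}, \eqref{eq:pigeon} and~\eqref{eq:2s},
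\[ |A_2|\ge\delta-r_{B+C_1}(-a)\ge\delta-2s>0. \]
The induction hypothesis therefore applies to $(A_2,B,C_1)$, and by (ii) every nonzero value of $r_{B+C_1}$ is at least $\delta>2s$. Together with~\eqref{eq:2s}, this proves the claim.

Hence the induction hypothesis applies to $(A_1,B,C_1)$ itself. Used with $a\in A_1$ and $c\in C_1$, it gives a subgroup $H$ with $|(A_1-a)\cap H|\ge\delta+|(B+H)\setminus B|$. Now (i) follows from~\eqref{eq:inside}.
\end{proof}

\section{Proof of Proposition~\ref{tech}}\label{sec:proof}

The two elementary counts of integer sums used below, \eqref{eq:outside} and~\eqref{eq:coset}, are of the kind used in~\cite{LS,SX}.

\begin{proof}[Proof of Proposition~\ref{tech}]
Write $S=A+_\Gamma B$ and $G=\Z/\ell\Z$, and let a tilde denote reduction modulo $\ell$. Then $|\wt A|,|\wt B|\ge m-1$. For at least $m-2s$ elements $b\in B$, both $(0,b)$ and $(\ell,b)$ lie in $\Gamma$, so that $b+\ell$ is an element of $S$ but not the least one in its residue class. Counting these sums together with the least element of $S$ in each class, we get
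\begin{equation}\label{eq:outside}
\#\{x\in S\colon \wt x\notin Z\}\ge|\wt S|-|Z|+m-2s\qquad\text{for every }Z\subset G\setminus\wt B.
\end{equation}
Taking $Z=\emptyset$ gives
\begin{equation}\label{eq:small}
|\wt S|\le|S|-m+2s<2m-5s.
\end{equation}

Define
\[ U=\wt S\cup\{g\in G\colon r_{\wt A+\wt B}(g)>s\}\subset\wt A+\wt B,\qquad C=-(G\setminus U), \]
and let $N$ be the number of triangles of $(\wt A,\wt B,C)$. Fix a lift in $A$ of each element of $\wt A$, and a lift in $B$ of each element of $\wt B$. A pair in $\wt A\times\wt B$ with sum outside $\wt S$ lifts to a missing pair. So the degrees in $\wt A$ and $\wt B$ are at most $s$, and those in $C$ are at most $s$ by the definition of $U$. Counting the pairs with sum outside $\wt S$ also gives $N+s|U\setminus\wt S|\le s^2$, that is,
\begin{equation}\label{eq:U}
|U|+N/s\le|\wt S|+s.
\end{equation}
Put $\delta=2m-2s-|\wt S|$. Then $\delta>2s$ by~\eqref{eq:small}, and by~\eqref{eq:U} and $s\ge2$,
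\[ |\wt A|+|\wt B|+|C|-|G|-N/s\ge 2m-2-|U|-N/s\ge\delta. \]
Thus Proposition~\ref{group} applies to $(\wt A,\wt B,C)$. It gives $N=0$, which means that $U=\wt A+\wt B$. In particular $\wt A\cup\wt B\subset U$.

\subsection*{Case 1: $U+\wt A\subset U$}
Then $U$ is a union of cosets of the subgroup generated by $\wt A$. By~\eqref{eq:U} and~\eqref{eq:small},
\[ |U|\le|S|-m+3s<2m-4s<2|\wt A|, \]
so there is only one coset. As $0\in U$, we have $U=d\Z/\ell\Z$ for some positive divisor $d$ of $\ell$. Hence $A\cup B\subset d\Z$ and $\ell/d=|U|\le|S|-m+3s$, as required.

\subsection*{Case 2: $U+\wt A\not\subset U$}
We derive a contradiction. Choose $a,a'\in\wt A$ and $b\in\wt B$ with $a+a'+b\notin U$, so that $c=-(a+a'+b)$ lies in $C$. Let $H$ be the subgroup given by Proposition~\ref{group}(i) for $a$ and $c$, and put
\[ \rho=|(\wt B+H)\setminus\wt B|,\qquad Z=a+b+H. \]
For every $h\in(C-c)\cap H$ we have $a+b-h\notin\wt B$, since otherwise $(a',a+b-h,c+h)$ would be a triangle. So more than $\rho$ elements of the coset $Z$ lie outside $\wt B$. Therefore $Z\not\subset\wt B+H$, that is, $Z$ is disjoint from $\wt B$.

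Let $A^*$ be the set of elements of $A$ with residue in $a+H$, and $B^*$ the set of elements of $B$ with residue in $b+H$. Both are nonempty, with $|A^*|\ge\delta+\rho$ by the choice of $H$ and $|B^*|\ge|H|-\rho$ by the definition of $\rho$. The $|A^*|+|B^*|-1$ pairs in
\[ (\{\min A^*\}\times B^*)\cup(A^*\times\{\max B^*\}) \]
have distinct sums, and at most $2s$ of these pairs are missing. Hence
\begin{equation}\label{eq:coset}
\#\{x\in S\colon\wt x\in Z\}\ge|H|+\delta-1-2s.
\end{equation}
Adding~\eqref{eq:outside} and~\eqref{eq:coset} gives
\[ |S|\ge|\wt S|+\delta+m-4s-1=3m-6s-1, \]
which contradicts $|S|<3m-7s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} T.~Boothby, M.~DeVos and A.~Montejano, \emph{A new proof of Kemperman's theorem}, arXiv:1301.0095.

\bibitem{CCSW} M.~Campos, M.~Coulson, O.~Serra and M.~W\"otzel, \emph{The typical approximate structure of sets with bounded sumset}, arXiv:2108.06253.

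\bibitem{Gr} D.~J.~Grynkiewicz, \emph{On extending Pollard's theorem for $t$-representable sums}, Israel J. Math. \textbf{177} (2010), 413--439.

\bibitem{GL} D.~J.~Grynkiewicz and V.~F.~Lev, \emph{Symmetric Kneser's theorem with trios and $3$-transform}, arXiv:1602.02484.

\bibitem{GW} D.~J.~Grynkiewicz and R.~Wang, \emph{Pollard's theorem in general abelian groups}, arXiv:2601.17922.

\bibitem{Lev3} V.~F.~Lev, \emph{Restricted set addition in groups, III. Integer sumsets with generic restrictions}, Period. Math. Hungar. \textbf{42} (2001), 89--98.

\bibitem{LevSurvey} V.~F.~Lev, \emph{Restricted set addition in abelian groups: results and conjectures}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 181--193.

\bibitem{LS} V.~F.~Lev and P.~Y.~Smeliansky, \emph{On addition of two distinct sets of integers}, Acta Arith. \textbf{70} (1995), 85--91.

\bibitem{Mann} H.~B.~Mann, \emph{Addition Theorems}, Krieger, New York, 1976.

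\bibitem{Pollard} J.~M.~Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. (2) \textbf{8} (1974), 460--462.

\bibitem{Shao} X.~Shao, \emph{On an almost all version of the Balog--Szemer\'edi--Gowers theorem}, Discrete Anal. (2019); arXiv:1811.10707.

\bibitem{SX} X.~Shao and M.~W.~Xu, \emph{A robust version of Freiman's $3k-4$ theorem and applications}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 567--578; arXiv:1711.11060.

\end{thebibliography}

\end{document}
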